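\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Weak mixing from a covariance inequality]{Weak mixing of ergodic infinitely divisible processes from a covariance inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G10, 60E07, 37A25, 37A50}
\keywords{Infinitely divisible process, ergodicity, weak mixing, codifference}

\begin{document}

\begin{abstract}
Avraham-Re'em and Roy showed that ergodicity implies weak mixing for infinitely divisible stationary processes over any group, assuming separability in probability. We give a short elementary proof, which does not need that assumption. It rests on one covariance inequality for infinitely divisible random vectors, obtained from the L\'evy--Khintchine formula in \(\R^n\), the Schur product theorem and the Cauchy--Schwarz inequality.
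\end{abstract}

\maketitle

\section{Introduction}

Let \(G\) be a group. A real-valued process \((X_g)_{g\in G}\) is \emph{stationary} if \((X_{gh})_{h\in G}\) has the same law for every \(g\in G\), and \emph{infinitely divisible} if each vector \((X_{g_1},\dotsc,X_{g_n})\) has an infinitely divisible law. Ergodicity and weak mixing are recalled in Section~\ref{sct:prelim}.

\smallskip

For general stationary processes, weak mixing is strictly stronger than ergodicity. Avraham-Re'em and Roy \cite{AR} proved that the two notions agree for infinitely divisible processes that are separable in probability, whatever the group. The purpose of this note is to prove their theorem by a direct finite dimensional computation. Separability plays no part in the computation, so we omit it from the statement.

\begin{thm*}
Let \(G\) be any group. If an infinitely divisible stationary process indexed by \(G\) is ergodic, then it is weakly mixing.
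\end{thm*}

\subsubsection*{Previous results}

The Gaussian case is classical; see Maruyama \cite{Mar49} and, for locally compact groups, Tempelman \cite{Tem}. For \(G=\mathbb{Z}\) or \(\R\), under stochastic continuity, the symmetric infinitely divisible case is due to Cambanis, Podg\'orski and Weron \cite{CPW}, and the general case to Rosi\'nski and \.Zak \cite{RZ}. Passeggeri and Veraart \cite{PV} carried the latter argument over to multivariate random fields. Roy \cite{Roy} gave a different proof for \(G=\mathbb{Z}\), using Poisson suspensions. A fuller history, including the stable case, is given in \cite{AR}.

\smallskip

The proof in \cite{AR} for arbitrary groups has several stages. The process is extended to a Polish group of automorphisms of a standard probability space, restricted to a countable dense subgroup, and split into a Gaussian and a Poissonian part. The first part is handled by the Gaussian theorem. The second is handled by Maruyama's representation \cite{Mar70} and an ergodicity criterion for Poisson suspensions. None of these stages or theorems is used below.

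\subsubsection*{About the Proof}

Take the exponential \(e^{iL}\) of a finite linear combination \(L\) of coordinates, and let \(C_{jk}\) be the covariances of finitely many of its translates. Ergodicity provides translates and convex weights \(a_j\) for which \(\sum a_ja_kC_{jk}\) is small. Weak mixing follows if \(\sum a_ja_k|C_{jk}|^2\) can be made small. Theorem~\ref{thm:ineq} says that under infinite divisibility the second sum is at most a constant times the first, with a constant that depends only on the law of \(L\). No group appears in this inequality.

\smallskip

The closest earlier argument is that of Rosi\'nski and \.Zak \cite{RZ}; see also \cite[\S4]{PV}. We take from it the codifference, its integral formula and its positive definiteness. We also take the idea of passing from the exponential of the codifference to its low order terms, and of exploiting the positivity of \(1-\cos\). That argument proceeds through spectral measures, sets of density one and a mixing criterion of Maruyama's type. Our contribution is an estimate for the imaginary part of the codifference (Lemma~\ref{lem:im}) and the resulting inequality, which makes these three tools unnecessary. The remaining steps are standard: the least norm argument of Alaoglu and Birkhoff \cite{AB}, and the passage from small absolute correlations to ergodicity of products.

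\subsubsection*{The structure of the paper}

Section~\ref{sct:prelim} fixes the definitions and recalls the least norm argument. The inequality is proved in Section~\ref{sct:ineq}, and the main theorem in Section~\ref{sct:proof}. Section~\ref{sct:ext} records a more general statement with the same proof.

\section{Stationary processes and ergodicity}\label{sct:prelim}

\subsection{Definitions}

A {\bf \(G\)-system} on a probability space \((\mathbb{Y},\mathcal{Y},\eta)\) is a family \(\mathcal{S}=\{S_g\}_{g\in G}\) of measure preserving maps with \(S_{e_G}=\mathrm{Id}\) a.e.\ and \(S_g\circ S_h=S_{gh}\) a.e.\ for each \(g,h\in G\). A measurable function \(f\) is {\bf invariant} if for each \(g\) we have \(f\circ S_g=f\) a.e., and a set is invariant if its indicator is. The system is {\bf ergodic} if all invariant sets have measure \(0\) or \(1\). By considering level sets, this is the same as all invariant functions being a.e.\ constant. We put no topology on \(G\), and probability spaces need not be standard.

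\smallskip

Let \(\mathbf{X}=(X_g)_{g\in G}\) be a stationary process, and let \(\mu\) be its law on \(\R^G\) with the product \(\sigma\)-algebra \(\mathcal{B}^G\). The shifts \((R_gx)_h=x_{g^{-1}h}\) form a \(G\)-system \(\mathcal{R}\) on \((\R^G,\mathcal{B}^G,\mu)\). As in \cite{AR}, we call \(\mathbf{X}\) {\bf ergodic} if \(\mathcal{R}\) is ergodic, and {\bf weakly mixing} if \(\mathcal{R}\times\mathcal{R}=\{R_g\times R_g\}_{g\in G}\) is ergodic for \(\mu\otimes\mu\).

\subsection{Averages of translates}

By {\bf weights} we mean finitely many nonnegative numbers with sum \(1\).

\begin{lem}[Alaoglu--Birkhoff]\label{lem:AB}
Suppose that \(\mathcal{R}\) is ergodic, and let \(f\in L^2(\mu)\) have integral zero. For every \(\epsilon>0\) there are \(g_1,\dotsc,g_n\in G\) and weights \(a_1,\dotsc,a_n\) with \(\big\|\sum_j a_j\,f\circ R_{g_j}\big\|_2<\epsilon\).
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:AB}]
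Let \(Q\) be the closed convex hull of \(\{f\circ R_g:g\in G\}\) in the Hilbert space \(L^2(\mu)\), and let \(f_0\) be the unique element of least norm in \(Q\). Composition with \(R_g\) is a linear isometry that maps \(Q\) into itself, so it fixes \(f_0\). By ergodicity \(f_0\) is constant. Every element of \(Q\) has integral zero, so \(0=f_0\in Q\).
\end{proof}

\section{A covariance inequality}\label{sct:ineq}

Infinite divisibility enters the proof only through the following theorem. The essential point is that the constant does not depend on \(n\).

\begin{thm}\label{thm:ineq}
Let \(Y=(Y_1,\dotsc,Y_n)\) be an infinitely divisible random vector with identically distributed coordinates. Put
\[
\kappa:=-\log\big|\E e^{iY_1}\big|^2\in[0,\infty),\qquad
C_{jk}:=\E e^{i(Y_j-Y_k)}-\E e^{iY_j}\,\E e^{-iY_k}.
\]
Then for all weights \(a_1,\dotsc,a_n\),
\[
\sum_{j,k}a_ja_k\,|C_{jk}|^2\;\leq\;(2+8\kappa)\,e^{\kappa}\sum_{j,k}a_ja_k\,C_{jk}.
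\]
\end{thm}

Throughout this section \(Y\) and \(a=(a_1,\dotsc,a_n)\) are fixed, and for an \(n\times n\) matrix \(M\) we write
\[
\Av(M):=\sum\nolimits_{j,k}a_ja_kM_{jk}.
\]
\emph{All operations on matrices, including powers, exponentials and absolute values, are entrywise.}

\subsection{The codifference}

We use the following textbook formula \cite[Thm.~8.1]{Sato}. It shows in particular that \(\kappa\) is finite.

\begin{fct}[L\'evy--Khintchine]
There are \(b\in\R^n\), a real symmetric positive semidefinite matrix \(\Sigma\), and a measure \(\nu\) on \(\R^n\setminus\{0\}\) with \(\int\min(|x|^2,1)\,d\nu<\infty\), such that \(\E e^{i\langle t,Y\rangle}=e^{\psi(t)}\) for all \(t\in\R^n\), where
\[
\psi(t)=i\langle b,t\rangle-\tfrac12\langle t,\Sigma t\rangle+\int\big(e^{i\langle t,x\rangle}-1-i\langle t,x\rangle\mathbf{1}_{\{|x|\leq1\}}\big)\,d\nu(x).
\]
\end{fct}

Let \(\mathbf{e}_1,\dotsc,\mathbf{e}_n\) be the standard basis of \(\R^n\). The {\bf codifference} matrix of \(Y\) is
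\begin{equation}\label{eq:K}
K_{jk}:=\psi(\mathbf{e}_j-\mathbf{e}_k)-\psi(\mathbf{e}_j)-\psi(-\mathbf{e}_k)
=\Sigma_{jk}+\int(e^{ix_j}-1)\overline{(e^{ix_k}-1)}\,d\nu(x).
\end{equation}
The second equality follows by substitution, since the terms linear in \(t\) cancel. The coordinates of \(Y\) have the same law, so \(e^{\psi(\mathbf{e}_j)+\psi(-\mathbf{e}_k)}=e^{-\kappa}\) for all \(j,k\). Hence
\begin{equation}\label{eq:CK}
C=e^{-\kappa}\big(e^{K}-1\big)\qquad\text{and}\qquad K_{jj}=-2\re\psi(\mathbf{e}_j)=\kappa.
\end{equation}

By \eqref{eq:K}, \(K\) is the sum of \(\Sigma\) and a Gram matrix, so it is Hermitian and positive semidefinite. Thus \(K_{jk}=\langle z_j,z_k\rangle\) for some \(z_1,\dotsc,z_n\in\mathbb{C}^n\) with \(\|z_j\|^2=\kappa\). It follows that
\begin{equation}\label{eq:schur}
|K_{jk}|\leq\kappa\qquad\text{and}\qquad\Av(K^m)=\Big\|\sum\nolimits_j a_j\,z_j^{\otimes m}\Big\|^2\geq0\quad\text{for all }m\geq1.
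\end{equation}
The second assertion is the case of the Schur product theorem that we need.

\begin{lem}\label{lem:im}
We have \(\Av\big((\im K)^2\big)\leq4\kappa\Av(K)\).
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:im}]
Write \(e^{ix_j}-1=-u_j+iv_j\), where \(u_j=1-\cos x_j\geq0\) and \(v_j=\sin x_j\). Since \(|e^{ix_j}-1|^2=2u_j\), we have
\[
v_j^2\leq2u_j\qquad\text{and}\qquad 2\int u_j\,d\nu\leq K_{jj}=\kappa.
\]
The Cauchy--Schwarz inequality for the finite measure \(u_j\,d\nu\) therefore gives
\[
\Big(\int u_jv_k\,d\nu\Big)^2\leq\int u_j\,d\nu\cdot\int u_jv_k^2\,d\nu\leq\kappa\int u_ju_k\,d\nu,
\]
and the same bound holds with \(j\) and \(k\) exchanged. As \(\Sigma\) is real, \eqref{eq:K} yields
\[
(\im K_{jk})^2=\Big(\int u_jv_k\,d\nu-\int u_kv_j\,d\nu\Big)^2\leq4\kappa\int u_ju_k\,d\nu.
\]
Multiply by \(a_ja_k\) and sum. Using \eqref{eq:K} and \(\Av(\Sigma)\geq0\) in the last step, we get
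\[
\Av\big((\im K)^2\big)\leq4\kappa\int\Big(\sum\nolimits_ja_ju_j\Big)^2d\nu
\leq4\kappa\int\Big|\sum\nolimits_ja_j(e^{ix_j}-1)\Big|^2d\nu\leq4\kappa\Av(K).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ineq}}

Expand the exponential in \eqref{eq:CK}. By \eqref{eq:schur} all terms have nonnegative average, so
\begin{equation}\label{eq:lower}
e^{\kappa}\Av(C)=\sum_{m\geq1}\frac{\Av(K^m)}{m!}\geq\Av(K)+\tfrac12\Av(K^2).
\end{equation}
On the other hand, \(|e^z-1|\leq|z|e^{|z|}\) and \(|K_{jk}|\leq\kappa\) give \(|C_{jk}|\leq|K_{jk}|\). We now apply the identity \(|z|^2=\re(z^2)+2(\im z)^2\), followed by Lemma~\ref{lem:im} and \eqref{eq:lower}. Since \(\Av(K)\) and \(\Av(K^2)\) are nonnegative real numbers, we obtain
\begin{align*}
\Av\big(|C|^2\big)\leq\Av\big(|K|^2\big)&=\Av(K^2)+2\Av\big((\im K)^2\big)\\
&\leq\Av(K^2)+8\kappa\Av(K)\leq(2+8\kappa)\,e^{\kappa}\Av(C).
\end{align*}
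This proves the theorem.\qed

\begin{rem}
For Gaussian or symmetric \(Y\) the matrix \(K\) is real, and Lemma~\ref{lem:im} is not needed. In general, positive definiteness alone is not enough. For the positive semidefinite matrix \(M_{jk}=e^{i(j-k)}\) and \(a_j=1/n\), one has \(\Av(e^M-1)\to0\) as \(n\to\infty\), although \(|M_{jk}|=1\). These are the correlations of an irrational rotation, and the role of Lemma~\ref{lem:im} is to show that a codifference cannot behave in this way.
\end{rem}

\section{Proof of the main theorem}\label{sct:proof}

Let \(\mathbf{X}\) be an ergodic infinitely divisible stationary process with law \(\mu\). We show that \(\mathcal{R}\times\mathcal{S}\) is ergodic for every ergodic \(G\)-system \(\mathcal{S}\) on a probability space \((\mathbb{Y},\mathcal{Y},\eta)\). The main theorem is the case \(\mathcal{S}=\mathcal{R}\).

\smallskip

Let \(E\in\mathcal{B}^G\otimes\mathcal{Y}\) be invariant, and put \(W:=\mathbf{1}_E-(\mu\otimes\eta)(E)\). Then \(W\) is invariant and \(|W|\leq1\), and we must show that \(W=0\) a.e. By Fubini's theorem and the invariance of \(\mu\), the function \(y\mapsto\int W(x,y)\,d\mu(x)\) is \(\mathcal{S}\)-invariant and has integral zero. As \(\mathcal{S}\) is ergodic,
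\begin{equation}\label{eq:marg}
\int W(x,y)\,d\mu(x)=0\quad\text{for }\eta\text{-a.e. }y.
\end{equation}

Fix \(B\in\mathcal{Y}\) and a finite real linear combination of coordinates \(L(x)=\sum_rt_rx_{h_r}\). Put \(f:=e^{iL}-\int e^{iL}\,d\mu\) and
\[
I:=\iint e^{iL(x)}\mathbf{1}_B(y)\,W(x,y)\,d\mu\,d\eta=\iint f(x)\mathbf{1}_B(y)\,W(x,y)\,d\mu\,d\eta,
\]
where the two integrals agree by \eqref{eq:marg}. We claim that \(I=0\).

\smallskip

Take any \(g_1,\dotsc,g_n\in G\) and any weights \(a_1,\dotsc,a_n\), and put \(Y_j:=L\circ R_{g_j}\). Under \(\mu\), the vector \((Y_1,\dotsc,Y_n)\) is a linear image of finitely many coordinates of the process, so it is infinitely divisible. By stationarity each \(Y_j\) has the law of \(L\). Hence Theorem~\ref{thm:ineq} applies, with
\[
\kappa=-\log\Big|\int e^{iL}\,d\mu\Big|^2\qquad\text{and}\qquad C_{jk}=\int(f\circ R_{g_j})\,\overline{(f\circ R_{g_k})}\,d\mu.
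\]
Since \(W\) and \(\mu\otimes\eta\) are invariant, we have \(I=\iint HW\,d\mu\,d\eta\) for the function
\[
H(x,y):=\sum\nolimits_ja_j\,f(R_{g_j}x)\,\mathbf{1}_B(S_{g_j}y).
\]
Consequently
\[
|I|^2\leq\|H\|_2^2=\sum_{j,k}a_ja_k\,C_{jk}\,\eta\big(S_{g_j}^{-1}B\cap S_{g_k}^{-1}B\big)\leq\sum_{j,k}a_ja_k\,|C_{jk}|.
\]
The numbers \(a_ja_k\) sum to \(1\), so the Cauchy--Schwarz inequality and Theorem~\ref{thm:ineq} give
\[
|I|^4\leq\sum_{j,k}a_ja_k\,|C_{jk}|^2\leq(2+8\kappa)\,e^{\kappa}\,\Big\|\sum\nolimits_ja_j\,f\circ R_{g_j}\Big\|_2^2.
\]
Neither \(I\) nor \(\kappa\) depends on \(n\), the \(g_j\) or the \(a_j\). By Lemma~\ref{lem:AB} the right-hand side can be made arbitrarily small, so \(I=0\).

\smallskip

As \(L\) was arbitrary, every finite dimensional marginal of the finite signed measure \(A\mapsto\iint_{A\times B}W\,d\mu\,d\eta\) has zero Fourier transform, and hence is zero. Thus \(W\) has integral zero over \(A\times B\) for every cylinder set \(A\) and every \(B\in\mathcal{Y}\). These rectangles form a \(\pi\)-system that contains the whole space and generates \(\mathcal{B}^G\otimes\mathcal{Y}\). Therefore \(W=0\) a.e., that is, \((\mu\otimes\eta)(E)\in\{0,1\}\).\qed

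\section{An extension}\label{sct:ext}

The proof used neither inverses in \(G\) nor the particular form of the space \(\R^G\). It therefore gives the following statement, in which invariance and ergodicity for a family of measure preserving maps are defined as in Section~\ref{sct:prelim}.

\begin{thm}\label{thm:ext}
Let \(\{T_\theta\}_{\theta\in\Theta}\) be an ergodic family of measure preserving maps of a probability space \((\mathbb{X},\mathcal{X},\mu)\). Suppose that \(\mathcal{X}\) is generated by a vector space \(V\) of real functions such that:
\begin{enumerate}
\item \(L\circ T_\theta\in V\) for all \(L\in V\) and \(\theta\in\Theta\);
\item \((L_1,\dotsc,L_n)\) is infinitely divisible under \(\mu\) for all \(n\) and all \(L_1,\dotsc,L_n\in V\).
\end{enumerate}
Then \(\{T_\theta\times S_\theta\}_{\theta\in\Theta}\) is ergodic for every ergodic family \(\{S_\theta\}_{\theta\in\Theta}\) of measure preserving maps of a probability space.
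\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Extend both families by composition to the finite words in \(\Theta\). This changes the invariant sets neither of the two families nor of their product. Lemma~\ref{lem:AB} and Section~\ref{sct:proof} now apply as written, with words in place of group elements, with \(L\) ranging over \(V\), and with the sets \(\{(L_1,\dotsc,L_n)\in D\}\), for \(L_j\in V\) and Borel \(D\subseteq\R^n\), as the cylinder sets.
\end{proof}

Taking for \(V\) the span of the scalar coordinates, one obtains the main theorem for \(\R^d\)-valued processes and for processes indexed by semigroups.

\end{document}
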